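# Detection limits of nested and latent nested nonparametric priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent nonparametric priors are widely used to decide whether two populations have the same distribution. We study how small a difference their Bayes factors can detect. For $\beta$-Hölder densities in dimension $p$, optimal tests detect differences of order $n^{-2\beta/(4\beta+p)}$. We prove that a nested prior, under two mild conditions on its marginal law, cannot improve on the much slower estimation rate $n^{-\beta/(2\beta+p)}$, up to logarithms. At a generic density, and along a subsequence of sample sizes, its posterior declares the populations identical under *every* alternative within that distance, including differences in mean that a $t$-test finds with probability tending to one. The proof rests on a concentration inequality for marginal likelihoods that needs no entropy condition. Latent nested, hierarchical and common atoms normal mixtures are shown to have the same worst-case limitation. Finally, we construct a prior, free of $n$ and $\beta$, whose Bayes factor attains the adaptive minimax testing rate, including the iterated logarithm.

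## 1 Introduction

When samples come from related populations, the first question is often whether the populations differ at all. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be independent samples with densities $f_1$ and $f_2$. A Bayesian answer uses a prior $\pi\Pi_0+(1-\pi)\Pi_1$ on pairs of densities $(g_1,g_2)$, where $\Pi_0$ is concentrated on $\{g_1=g_2\}$ and $0<\pi<1$. The evidence for homogeneity is the Bayes factor
$$
\mathrm{BF}_n=\frac{m_0}{m_1},\qquad m_j=\int\prod_{i=1}^n g_1(X_i)\,g_2(Y_i)\ \Pi_j(\mathrm dg_1,\mathrm dg_2).\tag{1}
$$

Many priors have this form. In the nested Dirichlet process of Rodríguez et al. (2008) and the Pólya tree test of Holmes et al. (2015), the two densities are either equal or independent. Camerlenghi et al. (2019) showed that nested processes degenerate to homogeneity when the samples share a value, observed or latent. They proposed latent nested processes as a remedy and used (1) as a test. Other dependent constructions appear in Ma and Wong (2011), Bhattacharya and Dunson (2012), Beraha et al. (2021), Denti et al. (2023) and Lijoi et al. (2023). The asymptotic results we know for these tests concern a fixed pair $(f_1,f_2)$. For one sample, Ghosal et al. (2008) study Bayes factors through posterior contraction, while Salomond (2018) and Wang and Ghosal (2023) obtain separation rates by thresholding a posterior distance.

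The frequentist benchmark is well understood. Testing is easier than estimation, with rate $n^{-2\beta/(4\beta+p)}$ in place of $n^{-\beta/(2\beta+p)}$ (Ingster, 1987; Arias-Castro et al., 2018). Ignorance of $\beta$ costs only an iterated logarithm (Spokoiny, 1996; Ingster, 2000).

We compare (1) with this benchmark and obtain three results: (i) nested priors miss all differences below the estimation rate around a generic density; (ii) any prior satisfying standard prior mass and sieve conditions at one smooth density, latent nested mixtures included, misses some difference of that size; and (iii) a prior built from a pooled density and a contrast attains the benchmark. Proofs are in the Appendix.

## 2 Nested processes

### 2.1 Setting

Let $I=[0,1]^p$. The sample space $\mathbb X$ is either $I$, with $f_*$ the uniform density, or $\mathbb R^p$, with $f_*$ the standard normal density. For $\beta,A>0$ let
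$$
\mathcal F_\beta=\Big\{f_*+u:\ u=0\text{ outside }I,\ \ \textstyle\int u=0,\ \ |u|\le f_*/2,\ \ \|u\|_{C^\beta(\mathbb X)}\le A\Big\},
$$
where $C^\beta$ is the usual Hölder norm. This class is compact in the uniform norm. We write $\mathrm{KL}(f,g)=\int f\log(f/g)$. Priors never depend on $n$, and $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

We call the prior *nested*, with marginal $\Pi$, if $g_1=g_2\sim\Pi$ under $\Pi_0$ and $\Pi_1=\Pi\times\Pi$. Mixtures directed by a nested process are of this type, by Proposition 2 of Camerlenghi et al. (2019). Here $\Pi$ may be any prior on densities.

### 2.2 Concentration of the marginal likelihood

For a sample $Z_1,Z_2,\dots$ from a density $f$, put
$$
W_k=\int\prod_{i=1}^k\frac{g(Z_i)}{f(Z_i)}\,\Pi(\mathrm dg),\qquad R_f(k)=-\mathbb E\log W_k .
$$
Let $\hat g_i$ be the posterior predictive density given $Z_1,\dots,Z_i$. Then $R_f(k)=\sum_{i<k}\mathbb E\,\mathrm{KL}(f,\hat g_i)$, so $R_f(k)/k$ is the average estimation risk of $\Pi$ at $f$. Our first result shows that this risk determines the marginal likelihood, outside an event of exponentially small probability.

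**Theorem 1.** *Let $0<\eta\le1/2$ and let $k'\le(1-\eta)k$ be positive integers. Suppose that $\hat g_i\ge e^{-L}f$ almost surely for $0\le i<k$, where $L\ge2$. Put $\lambda=\eta/(8L)$ and $\epsilon=kLe^{-\eta^2k/2}$. Then, for all $x>0$,*
$$
\mathbb P\{-\log W_k\le R_f(k')-\epsilon-x\}\le e^{-\lambda x},\qquad
\mathbb P\{-\log W_{k'}\ge R_f(k)+\epsilon+x\}\le e^{-\lambda x}.
$$

The exponent is linear in $x$ and involves the sample size only through $L$. Hence the bounds remain informative when $R_f(k)$ is far smaller than $\sqrt k$.

### 2.3 Degeneracy without ties

We assume that, for some $\kappa\ge0$, all $k\ge0$ and all data,
$$
\hat g_k\ge\exp\{-C\log^\kappa(k+2)\}\,f_* .\tag{2}
$$
We also assume that $\mathcal F_\beta$ lies in the Kullback–Leibler support of $\Pi$, meaning that $\Pi\{g:\mathrm{KL}(f,g)<\varepsilon\}>0$ for all $f\in\mathcal F_\beta$ and $\varepsilon>0$. Result (i) is the following.

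**Theorem 2.** *Consider a nested prior whose marginal satisfies (2) and has $\mathcal F_\beta$ in its Kullback–Leibler support.*

*(a) Let $\delta_n=n^{-\beta/(2\beta+p)}(\log n)^{-2-\kappa/2}$. For every $f$ in a dense $G_\delta$ subset of $\mathcal F_\beta$, there is an infinite set of sample sizes along which*
$$
\inf\Big\{\mathbb P_{f_1,f_2}\big(\mathrm{BF}_n\ge e^{n\delta_n^2}\big):\ \max_{\ell=1,2}\mathrm{KL}(f_\ell,f)\le\delta_n^2\Big\}\longrightarrow1 .
$$

*(b) Let $f\in\mathcal F_\beta$, and suppose that $R_f$ is regularly varying with index $\alpha\in(0,1)$. Then, along all sample sizes,*
$$
\frac{\log\mathrm{BF}_n}{R_f(n)}\longrightarrow2-2^\alpha
$$
*in probability, under every sequence of pairs with $\max_\ell\mathrm{KL}(f_\ell,f)=o\{R_f(n)/(n\log^\kappa n)\}$.*

The infimum in (a) covers every direction of departure. For instance, take $p=\beta=1$, $f_1=f$ and $f_2=f+c\,\delta_nu$, where $u$ is a fixed smooth function supported in $I$, with zero integral and non-zero first moment. The two-sample $t$-statistic is then of order $n^{1/6}$, up to logarithms. Yet the posterior probability that $g_1=g_2$ tends to one.

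The reason is that $\Pi_1$ pays twice for learning $f$, whereas $\Pi_0$ pays once. In a regular parametric model this is Lindley's paradox, and it costs a factor $\sqrt{\log n}$. Here it costs a power of $n$.

**Example 1.** Consider a nested Dirichlet or nested $\sigma$-stable mixture of univariate normals, with fixed parameters and a normal/inverse-gamma base measure. It satisfies the assumptions of Theorem 2 with $\kappa=1$, for every $\beta$. Details on this example and the next are in the Appendix.

## 3 Latent nested processes

A latent nested process sets
$$
\tilde p_\ell=\frac{\mu_\ell+\mu_S}{\mu_\ell(\Theta)+\mu_S(\Theta)},\qquad \ell=1,2,
$$
where $\mu_1,\mu_2,\mu_S$ are completely random measures on a parameter space $\Theta$. The density $g_\ell$ is the kernel mixture directed by $\tilde p_\ell$. Under $\Pi_0$ one has $\mu_1=\mu_2$, and under $\Pi_1$ the three measures are independent. The shared measure takes this model outside Theorem 2.

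We now give an obstruction that makes no reference to the dependence structure. Let $H^2(g,g')=\int_I(\sqrt g-\sqrt{g'})^2$ and $r_n=(\log n)^\kappa$ for some $\kappa\ge1$. We assume the following for $j=0,1$ and all large $n$.

**(A1)** $\Pi_j\{\max_\ell\mathrm{KL}(f_*,g_\ell)\le r_n/n\}\ge e^{-r_n}$.

**(A2)** For every integer $1\le s\le n$, there are at most $e^{sr_n}$ balls of $H$-radius $1/n$ whose union contains $g_1$ with $\Pi_j$-probability at least $1-e^{-s}$.

These are prior mass and sieve conditions of the kind introduced by Ghosal et al. (2000) to prove posterior contraction. Result (ii) says that they are incompatible with optimal testing.

**Theorem 3.** *Assume (A1) and (A2). For every $\beta>0$ there are densities $f^{(n)}\in\mathcal F_\beta$ with*
$$
\|f^{(n)}-f_*\|_1\ge c\,(nr_n^3)^{-\beta/(2\beta+p)},
$$
*and couplings of a sample $X$ from $f_*$ with a sample $X'$ from $f^{(n)}$, such that*
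$$
\frac{\mathrm{BF}_n(X',Y)}{\mathrm{BF}_n(X,Y)}\longrightarrow1\quad\text{in probability},
$$
*where $Y$ is an independent sample from $f_*$.*

Thus the posterior probability of homogeneity is the same, up to $o_P(1)$, under the null and under this alternative. Moreover, for any thresholds $t_n$ and any $\varepsilon>0$,
$$
\mathbb P_{f^{(n)},f_*}(\mathrm{BF}_n\le t_n)\le\mathbb P_{f_*,f_*}\{\mathrm{BF}_n\le(1+\varepsilon)t_n\}+o(1).
$$

**Example 2.** Let $g_\ell$ be a mixture of normals over the mean and the covariance matrix $V$. Condition (A2) holds whenever, under both hypotheses,
$$
\mathbb E\,\tilde p_1\{\lambda_{\min}(V)<\tau^2\}\le C\exp(-c\tau^{-p}),\qquad 0<\tau\le1.\tag{3}
$$
For $p=1$ and a normal/inverse-gamma base measure, both (A1) and (A2) hold for the nested and latent nested Dirichlet and $\sigma$-stable processes. They also hold for the hidden hierarchical Dirichlet process and the common atoms model. Fixed hyperpriors are allowed on all parameters other than those of the inverse gamma law.

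The next proposition gives a converse by a standard argument.

**Proposition 1.** *Let $n\varepsilon_n^2\to\infty$ and $M_n\to\infty$. Suppose that*
$$
\Pi_j\{\max_\ell\mathrm{KL}(f_\ell,g_\ell)\le\varepsilon_n^2\}\ge e^{-n\varepsilon_n^2}
$$
*for all $f_1=f_2\in\mathcal F_\beta$ when $j=0$, and for all $f_1,f_2\in\mathcal F_\beta$ when $j=1$. Reject homogeneity if $\mathrm{BF}_n\le\exp(-M_nn\varepsilon_n^2)$. Then the error probabilities tend to zero uniformly over pairs in $\mathcal F_\beta$ with $f_1=f_2$ or $\|f_1-f_2\|_1^2\ge100M_n\varepsilon_n^2$.*

Consequently, the exponent $\beta/(2\beta+p)$ in Theorems 2 and 3 cannot be lowered. To see this, take $2^{-j\beta}$-nets of $\mathcal F_\beta$ in the uniform norm, each containing $f_*$ and having at most $\exp(C2^{jp})$ points. Mix the uniform laws on these nets with weights proportional to $\exp(-2^{jp})$. The resulting nested prior satisfies the assumptions of both theorems, and those of Proposition 1 with $\varepsilon_n=Cn^{-\beta/(2\beta+p)}$.

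## 4 Contrast processes

The two obstructions suggest a construction. The hypotheses should pay the same price for the pooled density, and the alternative should put substantial mass on differences too fine to be estimated. In this section $\mathbb X=I$. Data on $\mathbb R^p$ can be mapped to the cube by the normal distribution function, which preserves $L^1$ distances and the smoothness of differences in $\mathcal F_\beta$.

**Definition 1.** Let $\Pi$ be a prior on positive densities and $\Gamma$ a prior on bounded functions. Draw $g\sim\Pi$ and $\psi\sim\Gamma$ independently, and let $b=b(g,\psi)$ be the unique solution of $\int g\tanh(\psi-b)=0$. The pair $(g_1,g_2)$ is a *contrast process* if $g_1=g_2=g$ under $\Pi_0$ and, under $\Pi_1$,
$$
g_1=g\,\{1+\tanh(\psi-b)\},\qquad g_2=g\,\{1-\tanh(\psi-b)\}.
$$

The pooled density $(g_1+g_2)/2$ has law $\Pi$ under both hypotheses. Treating it as a nuisance parameter is familiar in frequentist work; see Rohde (2011).

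To specify $\Gamma$, draw independent integers $J,J'\ge1$ with probabilities proportional to $j^{-2}$. Divide $I$ into cubes $C_v$ of side $2^{-J}$, and draw signs $(\xi_v)$ uniformly among the non-constant sign vectors. Let $\Gamma_*$ be the law of
$$
\psi=2^{-J'}\sum_v\xi_v\mathbf 1_{C_v}.
$$
Random signs are Ingster's device for proving lower bounds, and $\Gamma_*$ mixes them over all resolutions and amplitudes. We take $\Gamma=w\Gamma_*+(1-w)\Gamma'$ with $0<w\le1$. Here $\Gamma'$ is any law on non-constant continuous functions with $\int e^{2\|\psi\|_\infty}\mathrm d\Gamma'<\infty$, for example a Gaussian process of full support.

Put
$$
\rho_n(\beta)=\Big(\frac{\sqrt{\log\log n}}{n}\Big)^{2\beta/(4\beta+p)} .
$$
For $A>1$, let $\mathcal A_\beta(\rho)$ be the set of pairs of densities with $f_1,f_2\le A$, $\|f_1-f_2\|_{C^\beta}\le A$ and $\|f_1-f_2\|_1\ge\rho$. We can now state result (iii).

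**Theorem 4.** *Consider a contrast process with $\Gamma$ as above.*

*(a) There is a constant $C_\Gamma$ such that $\mathbb E_{f,f}(1/\mathrm{BF}_n)\le C_\Gamma$ for every $n$, every density $f$ and every $\Pi$.*

*(b) If $f_1=f_2=f$ has support $I$, then $\mathrm{BF}_n\to\infty$ in probability. The convergence is uniform over densities bounded below by a fixed positive constant.*

*(c) Suppose that $\Pi$ is concentrated on a bounded subset of $L^2(I)$. For every $\beta,\varepsilon>0$ there is $C_0$ such that*
$$
\limsup_{n\to\infty}\ \sup_{(f_1,f_2)\in\mathcal A_\beta(C_0\rho_n(\beta))}\mathbb P_{f_1,f_2}\big(\mathrm{BF}_n>1/\log n\big)\le\varepsilon .
$$

*(d) The rate in (c) is optimal. Given $0<\beta_1<\beta_2$, there is $c_0>0$ such that the minimal power of any test over $\bigcup_{\beta\in[\beta_1,\beta_2]}\mathcal A_\beta(c_0\rho_n(\beta))$ is at most its size plus $o(1)$.*

Part (d) is the lower bound of Ingster (2000), whose argument we include in the form needed here. By (a), rejecting when $\mathrm{BF}_n\le1/\log n$ gives a test of size at most $C_\Gamma/\log n$ over all densities.

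In (c), only the difference $f_1-f_2$ has to be smooth. A departure of size $n^{-1/2+\varepsilon}$ in a fixed smooth direction is therefore detected however rough the common density is. The prior $\Pi$ need not even be consistent; it could be any mixture prior conditioned on an $L^2$ ball. There is no conflict with Theorem 3. The prior $\Gamma_*$ gives mass of order $1/\log n$ to partitions with more than $n$ cells, which is the kind of behaviour that (A2) excludes.

## 5 Concluding remarks

Nested priors degenerate in a statistical sense: they cannot report a difference smaller than their own estimation error. Adding a shared random measure does not restore the optimal worst-case rate in the models of Example 2. Separating the pooled density from the contrast does.

We have treated two samples of equal size. Theorem 2(a) holds along a subsequence and concerns the posterior odds themselves, so it does not exclude a frequentist recalibration of a nested Bayes factor. Theorem 3 exhibits some undetected alternatives. It leaves open whether latent nested mixtures also miss smooth departures from a rough common density. Finally, we have not studied posterior contraction for contrast processes under the alternative.

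## Appendix

We use two standard facts.

First, suppose that $\Pi_j\{\max_\ell\mathrm{KL}(f_\ell,g_\ell)\le r/n\}\ge e^{-r}$, and let $W=m_j/\prod_if_1(X_i)f_2(Y_i)$. Then
$$
\mathbb E_{f_1,f_2}(-\log W)_+\le3r+1.\tag{4}
$$
To see this, restrict the integral to the stated set and apply Jensen's inequality. The expected positive part of a log likelihood ratio exceeds its expectation by at most one.

Second, fix a smooth function $\chi\ne0$ supported in $(0,1)^p$, with $\int\chi=0$ and $|\chi|\le1$. For $1/h\in\mathbb N$ and independent uniform signs $\xi_v$, put
$$
\chi_v(x)=\chi(x/h-v),\qquad u_\xi=\sum_{v\in\{0,\dots,1/h-1\}^p}\xi_v\chi_v .\tag{5}
$$
Then $\|h^\beta u_\xi\|_{C^\beta}\le C$ and $\|u_\xi\|_1=\|\chi\|_1$.

### Proof of Theorem 1

The proof uses the entropy method. It trades a change of moment for a thinning of the sample, in the spirit of the hypercontractivity arguments of Gross (1975) and Nourdin et al. (2020).

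For $0\le i\le k$ and $|s|\le1/L$ define
$$
R_i(s)=-s^{-1}\log\mathbb E\,W_i^s,\qquad R_i(0)=R_f(i).
$$
These functions are smooth in $s$, since $W_i\ge e^{-iL}$ and $\mathbb EW_i\le1$. Write $W_i=W_{i-1}q(Z_i)$, where $q=\hat g_{i-1}/f$ satisfies $q\ge e^{-L}$ and $\int qf\le1$. By Jensen's inequality, $\int q^sf$ lies between $1$ and $e^{-sL}$. Hence
$$
0\le R_i(s)-R_{i-1}(s)\le L,\qquad R_0(s)=0.\tag{6}
$$

For $s\neq0$ let
$$
\Phi(u)=sue^{su}-e^{su}+1,\qquad D(u)=\operatorname{sign}(s)\{1+s(e^u-1)-e^{su}\}.
$$
Both functions vanish at zero, and their derivatives have the sign of $u$. Since $z/(e^z-1)\le1+z_-$, for $u\ge-L$ we have
$$
\frac{\Phi'(u)}{D'(u)}=\frac{|s|\,u}{e^{(1-s)u}-1}\le|s|(2+L)\le2|s|L .
$$
So $\Phi\le2|s|LD$ on $[-L,\infty)$. Write $\operatorname{Ent}(V)=\mathbb EV\log V-\mathbb EV\log\mathbb EV$. Using $\int qf\le1$ again,
$$
\operatorname{Ent}_f(q^s)\le\int\Phi(\log q)f\le2|s|L\,\Big|1-\int q^sf\Big| .
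$$

For a function of independent variables, the entropy is at most the sum of the expected entropies in each variable (Boucheron et al., 2013, Theorem 4.10). The function $W_i$ is symmetric, and $1-\int q^sf$ has constant sign. Therefore
$$
\operatorname{Ent}(W_i^s)\le i\,\mathbb E\{W_{i-1}^s\operatorname{Ent}_f(q^s)\}\le2|s|Li\,\big|\mathbb EW_i^s-\mathbb EW_{i-1}^s\big| .
$$
Divide by $\mathbb EW_i^s$. The left side becomes $-s^2R_i'(s)$. By (6) and the bound $|1-e^z|\le2|z|$ for $|z|\le1$,
$$
-R_i'(s)\le4Li\,\{R_i(s)-R_{i-1}(s)\}.\tag{7}
$$
This extends to $s=0$ by continuity.

Let $N_t$ count the survivors among $k$ individuals who die independently at rate $4L$. For $s\in\{0,\lambda\}$ and $0\le t\le\lambda$, inequality (7) gives
$$
\frac{\mathrm d}{\mathrm dt}\,\mathbb E\,R_{N_t}(s-t)\le0 .
$$
Thus $R_k(s)\ge\mathbb ER_{N_\lambda}(s-\lambda)$. The variable $N_\lambda$ is binomial with parameters $k$ and $e^{-\eta/2}$, so Hoeffding's inequality gives $\mathbb P(N_\lambda<k')\le e^{-\eta^2k/2}$. Together with (6), this yields
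$$
R_k(\lambda)\ge R_f(k')-\epsilon,\qquad R_{k'}(-\lambda)\le R_f(k)+\epsilon .
$$
Markov's inequality for $W_k^\lambda$ and $W_{k'}^{-\lambda}$ completes the proof. ∎

### Proof of Theorem 2

For part (a), put $\alpha=p/(2\beta+p)$.

*Step 1: the risk is large at a generic density.* Let
$$
U_J=\{f\in\mathcal F_\beta:\ R_f(k)>k^\alpha/\log k\text{ for some }k\ge J\},\qquad J\ge2.
$$
These sets are open, by lower semicontinuity of the Kullback–Leibler divergence. We show that they are dense, using the classical lower bound of cumulative risk by mutual information (see Yang and Barron, 1999).

Given $f_*+u\in\mathcal F_\beta$ and $0<\varepsilon<1$, put $f^\circ=f_*+(1-\varepsilon)u$. In (5) take $1/h=\lceil k^{1/(2\beta+p)}\rceil$. For a small $c=c(\varepsilon)$, all the densities $f_\xi=f^\circ+ch^\beta u_\xi$ belong to $\mathcal F_\beta$. Let $Z$ be a sample of size $k$ from $f_\xi$, and let $T_v=\sum_i\chi_v(Z_i)/f^\circ(Z_i)$. Then
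$$
\mathbb E(T_v\mid\xi)=\xi_vb_v,\qquad b_v^2\asymp k^2h^{2\beta+2p}\asymp kh^p,\qquad\operatorname{Var}(T_v\mid\xi)\le Ckh^p,
$$
with $b_v$ non-random. Denote mutual information by $\mathcal I$. The Pinsker and Cauchy–Schwarz inequalities give
$$
\mathcal I(\xi_v;Z)\ge\tfrac12\,\mathbb E\{\mathbb E(\xi_v\mid Z)^2\}\ge\frac{(\mathbb E\,\xi_vT_v)^2}{2\,\mathbb ET_v^2}\ge c .
$$
Since the signs are independent,
$$
\mathbb E_\xi R_{f_\xi}(k)\ge\mathcal I(\xi;Z)\ge\sum_v\mathcal I(\xi_v;Z)\ge ck^\alpha .
$$
For large $k$ some $f_\xi$ therefore lies in $U_J$. As $f_\xi\to f^\circ$ uniformly and $\varepsilon$ is arbitrary, $U_J$ is dense. By Baire's theorem, $\bigcap_JU_J$ is a dense $G_\delta$. Fix $f$ in this set and write $R=R_f$.

*Step 2: learning twice is more costly than learning once.* Put $k_2=1$ and, for $j\ge2$,
$$
\eta_j=j^{-2},\qquad n_j=\Big\lceil\frac{k_j}{1-\eta_j}\Big\rceil,\qquad k_{j+1}=\Big\lceil\frac{2n_j}{1-\eta_j}\Big\rceil,\qquad G_j=2R(k_j)-R(k_{j+1}).
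$$
Because $\sum\eta_j<\infty$, we have $k_j\asymp n_j\asymp2^j$.

Jensen's inequality gives $R(k)\le k\varepsilon-\log\Pi\{\mathrm{KL}(f,g)<\varepsilon\}$. Hence $R(k)=o(k)$, as in Barron (1998), and telescoping yields
$$
2^{-j}R(k_j)=\sum_{i\ge j}2^{-i-1}G_i .
$$
If $G_i\le c\,2^{i\alpha}/i$ for all large $i$, then $R(k_j)\le C_\alpha c\,2^{j\alpha}/j$ for all large $j$. For small $c$ this contradicts Step 1, since $R$ is non-decreasing. So
$$
G_j\ge c\,n_j^\alpha/\log n_j\quad\text{for infinitely many }j.\tag{8}
$$

*Step 3: change of measure.* Take $j$ as in (8) and $n=n_j$. We have
$$
\log\mathrm{BF}_n=\log W_{2n}(X,Y)-\log W_n(X)-\log W_n(Y).\tag{9}
$$
Since $f\le3f_*/2$, condition (2) allows us to use Theorem 1 with $L=C\log^\kappa n$ and $\eta=\eta_j$. Apply its first inequality to each sample with $(k',k)=(k_j,n)$. Apply its second inequality to the pooled sample with $(k',k)=(2n,k_{j+1})$. Take $x=G_j/6$ and note that the terms $\epsilon$ tend to zero. For large $j$, the event $E=\{\log\mathrm{BF}_n<G_j/3\}$ then satisfies
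$$
\mathbb P_{f,f}(E)\le3\exp\{-cG_j/\log^{2+\kappa}n\}\le3\exp(-c\,n\delta_n^2\log n).
$$
For any two laws, $P(E)\log\{1/Q(E)\}\le\mathrm{KL}(P,Q)+\log2$. Hence $\mathbb P_{f_1,f_2}(E)\le C/\log n$ whenever $\max_\ell\mathrm{KL}(f_\ell,f)\le\delta_n^2$. Since $G_j/3\ge n\delta_n^2$ eventually, part (a) follows.

For part (b), fix $\eta$ and apply both inequalities of Theorem 1 to each term of (9), with $x=\eta R_f(n)$. By regular variation, for large $n$,
$$
\mathbb P_{f,f}\Big\{\Big|\frac{\log\mathrm{BF}_n}{R_f(n)}-(2-2^\alpha)\Big|>C\eta\Big\}\le6\exp\{-c\eta^2R_f(n)/\log^\kappa n\}.
$$
The same change of measure applies. Then let $\eta\to0$. ∎

### Proof of Theorem 3

Write $r=r_n$. In (5) take $1/h=\lceil(nr^3)^{1/(2\beta+p)}\rceil$, and put $a=h^\beta$ and $\zeta=cu_\xi/f_*$. For small $c$ we have $|\zeta|\le1/2$ and
$$
f_\xi=f_*(1+a\zeta)\in\mathcal F_\beta,\qquad\|f_\xi-f_*\|_1\asymp a .
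$$
For large $n$, both $a$ and $na^2h^p$ are at most $r^{-3}$. For any $w\in L^2(I)$, the bound $\cosh z\le e^{z^2/2}$ and the Cauchy–Schwarz inequality on each cell give
$$
\mathbb E_\xi\exp\Big(t\int w\zeta f_*\Big)\le\exp\Big(Ct^2h^p\int_Iw^2f_*\Big).\tag{10}
$$

Let $\nu$ be the law with density $f_*\mathbf 1_I/f_*(I)$, where $f_*(I)=\int_If_*$. Mark each index $i\le n$ independently with probability $af_*(I)$.

- At an unmarked index, draw $X_i=X_i'$ with density proportional to $f_*(1-a\mathbf 1_I)$.
- At a marked index, draw $X_i\sim\nu$ and $X_i'\sim(1+\zeta)\nu$.

Given $\xi$, the samples $X$ and $X'$ have densities $f_*$ and $f_\xi$.

Fix $j\in\{0,1\}$. Let $W=m_j(X,Y)/\prod_if_*(X_i)f_*(Y_i)$, and let $W'$ be the same function of $(X',Y)$. It suffices to prove that $W'/W\to1$ in probability, with $\xi$ random. Indeed, the ratio of Bayes factors then tends to one, and by averaging it does so for some deterministic sequence of sign vectors.

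A subscript $B$ will indicate that the integral defining $W$ or $W'$ is restricted to $g_1\in B$. Put
$$
\mathcal G=\{g:\ H^2(g,f_*)\le r^{5/2}/n\}.
$$

*Step 1: densities outside $\mathcal G$.* Let $\theta=1-1/(4r)$. Make the balls in (A2) disjoint, taking them in increasing order of $s$. By Hölder's inequality, the resulting sets $B$ satisfy
$$
\sum_B\Pi_j(g_1\in B)^\theta\le\sum_{s\ge1}e^{s/4}e^{-(s-1)\theta}\le C.\tag{11}
$$
The uncovered set contributes at most $(1+a)^ne^{-n}\le e^{-n/2}$ to $\mathbb EW'$.

Replace each $B$ by $B\setminus\mathcal G$, discard the empty sets, and choose $g^\circ\in B$. Hellinger balls are convex, so any mixture $g$ of elements of $B$ satisfies $H(g,g^\circ)\le2/n$. Write $\sqrt{g/f_*}=1+w$ and $\sqrt{g^\circ/f_*}=1+w^\circ$. The weighted arithmetic–geometric mean inequality gives
$$
(1+w)^{2\theta}\le1+2\theta w+(2\theta-1)w^2 .
$$
Also $2\int wf_*=-\int w^2f_*$. Therefore
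$$
\begin{aligned}
\int(g/f_*)^\theta f_\xi&\le1-(1-\theta-a)H^2(g,f_*)+2\theta a\int w\zeta f_*\\
&\le\exp\Big\{-(1-\theta-a)H^2(g^\circ,f_*)+2\theta a\int w^\circ\zeta f_*+\frac Cn\Big\}.
\end{aligned}\tag{12}
$$

We now use the predictive factorisation of Walker (2004):
$$
W'_B=\Big\{\int_{g_1\in B}\prod_i\frac{g_2}{f_*}(Y_i)\,\mathrm d\Pi_j\Big\}\prod_{i=1}^n\frac{\bar g_i}{f_*}(X_i').
$$
Here $\bar g_i$ is a mixture of elements of $B$ that depends only on $Y,X_1',\dots,X_{i-1}'$. Apply (12) successively to $X_n',\dots,X_1'$, then Jensen's inequality to $Y$, and finally (10) to $\xi$. This gives
$$
\begin{aligned}
\mathbb E(W'_B)^\theta&\le C\,\Pi_j(g_1\in B)^\theta\exp\{-nH^2(g^\circ,f_*)(1-\theta-a-Cna^2h^p)\}\\
&\le C\,\Pi_j(g_1\in B)^\theta\,e^{-r^{3/2}/8}.
\end{aligned}
$$
By (11) and subadditivity of $x^\theta$, we obtain $\mathbb E(W'_{\mathcal G^c})^\theta\le Ce^{-r^{3/2}/8}$. The same bound holds for $W_{\mathcal G^c}$, by setting $\zeta=0$.

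By (A1) and (4), $W\ge e^{-r^{5/4}}$ with probability tending to one. Thus $W_{\mathcal G^c}/W$ and $W'_{\mathcal G^c}/W$ both tend to zero in probability.

*Step 2: densities in $\mathcal G$.* Condition on $Y$, the marks and the unmarked observations. These are independent of $\xi$. The number $N$ of marks is at most $2na$ with probability tending to one, and we work on that event.

For $g_1\in\mathcal G$, write $g_1/f_*$ on $I$ as a constant times $v^2$, where $v\ge0$ and $\int v^2\,\mathrm d\nu=1$. Normalising a vector at most doubles its distance from a unit vector, so
$$
d^2:=\int(v-1)^2\,\mathrm d\nu\le Cr^{5/2}/n .
$$
There are a number $K\ge0$ and a probability $Q$ on $\mathcal G$, both determined by the conditioning variables, such that
$$
W_{\mathcal G}=K\int\prod_{i\text{ marked}}v^2(X_i)\,\mathrm dQ,\qquad W'_{\mathcal G}=K\int\prod_{i\text{ marked}}v^2(X_i')\,\mathrm dQ .
$$
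By Step 1, $K>0$ with probability tending to one.

Fix $g_1\in\mathcal G$ and let $V=\prod_{i\text{ marked}}v(X_i')$. Jensen's inequality in $\xi$ gives
$$
\mathbb EV\ge\Big(\int v\,\mathrm d\nu\Big)^N=(1-d^2/2)^N .
$$
Since $v^2-1=2(v-1)+(v-1)^2$, inequality (10) gives
$$
\mathbb EV^2=\mathbb E_\xi\Big\{1+\int(v^2-1)\zeta\,\mathrm d\nu\Big\}^N\le\exp(Nd^2+CN^2h^pd^2).
$$
Both $Nd^2$ and $N^2h^pd^2$ are at most $Cr^{-1/2}$. Hence $\mathbb E(V-1)^2\to0$, and so $\mathbb E|V^2-1|\to0$, uniformly on $\mathcal G$.

Integration against $Q$ shows that $W'_{\mathcal G}/K\to1$ in probability. Taking $\zeta=0$ gives $W_{\mathcal G}/K\to1$. Together with Step 1, this proves that $W'/W\to1$. ∎

### Proof of Proposition 1

Let $W^{(j)}=m_j/\prod_if_1(X_i)f_2(Y_i)$ and $x=M_nn\varepsilon_n^2$. If $f_1=f_2$, then (4) and $\mathbb EW^{(1)}\le1$ show that $W^{(0)}>e^{-x/2}$ and $W^{(1)}<e^{x/2}$ with probability tending to one. The test then accepts.

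For a separated pair, let $B=\{f_1>f_2\}$ and
$$
E=\Big\{\sum_i\big(\mathbf 1_B(X_i)-\mathbf 1_B(Y_i)\big)\ge n\|f_1-f_2\|_1/4\Big\}.
$$
By Hoeffding's inequality, $\mathbb P_{f_1,f_2}(E^c)$ and $\sup_g\mathbb P_{g,g}(E)$ are both at most $\exp(-n\|f_1-f_2\|_1^2/32)\le e^{-3x}$. Thus $\mathbb E(W^{(0)}\mathbf 1_E)\le e^{-3x}$. With probability tending to one, $W^{(0)}\le e^{-2x}$ and, by (4), $W^{(1)}\ge e^{-x}$. The test then rejects. ∎

### Proof of Theorem 4

Let $Z_1,\dots,Z_{2n}$ be the pooled sample, with labels $e_i=1$ for the $X$'s and $e_i=-1$ for the $Y$'s. Since $1\pm\tanh y=e^{\pm y}/\cosh y$ and $\sum_ie_i=0$,
$$
\frac1{\mathrm{BF}_n}=\iint\Lambda\{\psi,b(g,\psi)\}\,\Gamma(\mathrm d\psi)\,\Pi(\mathrm dg\mid Z),\qquad
\Lambda(\psi,b)=\frac{\exp\{\sum_ie_i\psi(Z_i)\}}{\prod_i\cosh\{\psi(Z_i)-b\}}.\tag{13}
$$
Write $G(y)=\log\cosh y$. We shall use the relations $\tanh^2y\le2G(y)$, $G(y)\le y\tanh y$ and $G(y)\asymp\min(y^2,|y|)$.

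**Part (a).** Let $\Lambda^*(\psi)=\max_b\Lambda(\psi,b)$. The maximiser $\hat b$ satisfies $|\hat b|\le\|\psi\|_\infty$ and does not depend on the labels. Under the null we may average over the $\binom{2n}n$ balanced labellings. The average of $\Lambda^*(\psi)$ is
$$
4^n\binom{2n}{n}^{-1}\mathbb P\Big(\sum_ie_i'=0\Big),
$$
where the $e_i'$ are independent signs with means $\tanh\{\psi(Z_i)-\hat b\}$. Each has variance at least $\cosh^{-2}(2\|\psi\|_\infty)$.

By Fourier inversion, a sum of independent signs with total variance $\sigma^2$ has no atom larger than $C/\sigma$. Also $4^n/\binom{2n}n\le2\sqrt n$. Hence
$$
\mathbb E_{f,f}\Lambda^*(\psi)\le C\cosh(2\|\psi\|_\infty).\tag{14}
$$
Integration against $\Gamma$ proves (a).

**Part (b).** The law $\Gamma$ lives on the uniform closure of the dyadic step functions, which is a separable Banach space. Given $\varepsilon>0$, choose a compact set $\mathcal K$ of non-constant step or continuous functions with $\int_{\mathcal K^c}\cosh(2\|\psi\|_\infty)\,\mathrm d\Gamma<\varepsilon$. By (14), the expected contribution of $\mathcal K^c$ to (13) is at most $C\varepsilon$.

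The function $n^{-1}\log\Lambda(\psi,b)$ is Lipschitz in $(\psi,b)$. A finite net therefore shows that it converges in probability to $-2\int G(\psi-b)f$, uniformly over $\psi\in\mathcal K$, $|b|\le\|\psi\|_\infty$ and $f$. By compactness this limit is bounded above by a negative constant, which can be chosen uniformly over $f\ge c$. So $\sup_{\mathcal K}\Lambda^*\to0$ in probability, and (b) follows.

**Part (c).** Put $\ell=\log\log n$. Choose integers $j,j'$ such that, with $M=2^{jp}$, $t=2^{-j'}$ and $\omega=nt^2/M$,
$$
2^{-j}\asymp(\sqrt\ell/n)^{2/(4\beta+p)},\qquad \ell/16\le M\omega^2\le\ell .
$$
Then $t\asymp2^{-j\beta}\asymp\rho_n(\beta)$, $\omega\to0$ and $j,j'\asymp\log n$. For the $M$ cubes $C_v$ of level $j$, set
$$
\Delta_v=\int_{C_v}(f_1-f_2),\qquad y_v=nt\Delta_v,\qquad S=\sum_vG(y_v).
$$

*Step 1: size of the signal.* Group the cubes into blocks of $q^p$, where $q\ge\beta$ is a fixed integer power of two. A polynomial of degree less than $\beta$ is determined by its integrals over the cubes of a block. In one dimension, vanishing integrals force $q$ distinct zeros, and the general case follows by taking tensor products. Equivalence of norms and Taylor's formula on each block now give
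$$
\sum_v|\Delta_v|\ge c\|f_1-f_2\|_1-C2^{-j\beta}.
$$
Given any $C_1$, we can therefore choose $C_0$ so that $\sum_v|\Delta_v|\ge C_1t$. By convexity, for large $n$,
$$
S\ge MG(C_1\omega)\ge C_1^2\,\ell/64.\tag{15}
$$
The constants in the rest of the proof do not depend on $C_0$ or $C_1$.

*Step 2: the likelihood without centring.* Let $D_v$ be the number of $X$'s minus the number of $Y$'s in $C_v$. Then $t\,\mathbb ED_v=y_v$ and $\operatorname{Var}(tD_v)\le2A\omega$. Consequently,
$$
\mathbb E\sum_v\tanh^2(tD_v)\le C(S+M\omega).\tag{16}
$$
The same bound holds for counts computed from fixed subsamples whose sizes differ by at most one, since then $|t\,\mathbb ED_v|\le|y_v|+At/M$.

Define
$$
T=\sum_vG(tD_v)-2nG(t).
$$
Reveal the observations in the order $X_1,Y_1,X_2,Y_2,\dots$, subtracting $G(t)$ at each step. Suppose an observation with label $e$ falls in a cube whose current difference is $D$. It contributes
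$$
\log(1+z),\qquad z=e\tanh(t)\tanh(tD),\tag{17}
$$
to $T$. For large $n$ we have $|z|\le1/2$, so $\log(1+z)\ge z-z^2$.

Each observation is independent of the preceding counts and falls in a given cube with probability at most $A/M$. By (16), the terms $z^2$ have total expectation at most
$$
C\omega(S+M\omega)\le C(\omega S+\ell).
$$

Let $D_v^{(i)}$ be the difference after $i$ pairs. The two linear terms of the next pair have total expectation
$$
\tanh(t)\sum_v\Delta_v\,\mathbb E\tanh(tD_v^{(i)})+O(t^2/M),
$$
where the error accounts for the two points falling in the same cube. Taylor's formula gives $\mathbb E\tanh(tD_v^{(i)})=\tanh(iy_v/n)+O(\omega)$. Summing over $0\le i<n$, the linear terms contribute at least
$$
cS-C\omega\sum_v|y_v|-C\omega .
$$
For large $n$ we have $C\omega|y|\le cG(y)/2+C'\omega^2$ for all $y$. It follows that $\mathbb ET\ge cS-C\ell$.

The Efron–Stein inequality bounds $\operatorname{Var}T$ by the sum of the expected squared changes caused by deleting one observation (Boucheron et al., 2013, Theorem 3.1). Each change has the form (17). So (16) gives $\operatorname{Var}T\le C(\omega S+\ell)$. By (15) and Chebyshev's inequality,
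$$
T\ge cS-C\ell\quad\text{with probability tending to one,}\tag{18}
$$
uniformly over the alternatives.

*Step 3: the cost of centring.* Fix $g$ with $\|g\|_2\le A'$, where $A'$ is the $L^2$ bound for $\Pi$, and write $g(C_v)=\int_{C_v}g$. Let $\psi_\xi=t\sum_v\xi_v\mathbf 1_{C_v}$ and $b=b(g,\psi_\xi)$. We have $|b|\le t$, and $\tanh'\ge1/2$ on $[-2t,2t]$ for large $n$. The equation defining $b$ therefore implies
$$
|b|\le2t\,\Big|\sum_v\xi_v\,g(C_v)\Big| .
$$
Let $N_v$ be the pooled count in $C_v$. Since $G''\le1$,
$$
\sum_iG\{\psi_\xi(Z_i)-b\}-2nG(t)\le t|b|\,\Big|\sum_v\xi_vN_v\Big|+nb^2\le P(\xi),
$$
where
$$
P(\xi)=8nt^2\Big\{\sum_v\xi_vg(C_v)\Big\}^2+\frac{t^2}n\Big(\sum_v\xi_vN_v\Big)^2 .
$$
Let $Q$ make the signs independent with means $\tau_v=\tanh(tD_v)$. Jensen's inequality gives
$$
2^{-M}\sum_\xi\Lambda\{\psi_\xi,b(g,\psi_\xi)\}\ge e^T\,\mathbb E_Qe^{-P}\ge\exp(T-\mathbb E_QP).\tag{19}
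$$

To bound $\mathbb E_QP$, note first that $\sum_vg(C_v)^2\le A'^2/M$. Next, since $\sum_vD_v=0$,
$$
\sum_v\tau_vN_v=\sum_v(\tau_vN_v-D_v\tanh t).
$$
Each term on the right vanishes if $N_v\le1$, and is at most $2|\tau_v|N_v$ in absolute value otherwise. Put $B=\sum_vN_v(N_v-1)$. The Cauchy–Schwarz inequality yields
$$
\mathbb E_QP\le C\Big(\omega+\frac{t^2B}n\Big)\Big(1+\sum_v\tau_v^2\Big)+2t^2 .
$$
Now $\mathbb EB\le4An^2/M$. By (16) and Markov's inequality, with probability at least $1-\varepsilon$ we have $\mathbb E_QP\le C_\varepsilon(\omega S+\ell)$, simultaneously for all such $g$.

Choose $C_1$ large. By (15) and (18), the right side of (19) is at least $e^{6\ell}$ with probability at least $1-\varepsilon-o(1)$. The two constant sign vectors have $\Lambda=1$. On the same event, (13) therefore gives
$$
1/\mathrm{BF}_n\ge c\,(jj')^{-2}(e^{6\ell}-1)\ge c\log^2n .
$$
This proves (c).

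**Part (d).** Define $\beta_j$ by $2^{-j(4\beta_j+p)}=\ell/n^2$. The set $\mathcal J$ of integers $j$ with $\beta_j\in[\beta_1,\beta_2]$ has cardinality of order $\log n$. Take compactly supported orthonormal wavelets $\phi_{jv}$ of regularity greater than $\beta_2$. At each level keep a number of order $2^{jp}$ of them, with disjoint supports inside $I$. Put
$$
u=c\,2^{-j(\beta_j+p/2)}\sum_v\xi_v\phi_{jv},
$$
with $j$ uniform on $\mathcal J$ and independent uniform signs. For small $c$ and a suitable $c_0$, the pair $(1+u,1)$ belongs to $\mathcal A_{\beta_j}(c_0\rho_n(\beta_j))$.

Under the uniform null, the likelihood ratio of this mixture has second moment $\mathbb E(1+\langle u,u'\rangle)^n$, where $u'$ is an independent copy of $u$. Different levels are orthogonal. At a common level, $\mathbb Ee^{n\langle u,u'\rangle}\le e^{Cc^4\ell}$. The second moment is thus at most $1+C(\log n)^{Cc^4-1}$, which tends to one for small $c$. The total variation distance from the null then tends to zero. ∎

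### Details on Examples 1 and 2

*Example 1.* Given any latent partition of $k$ observations, the probability of a new cluster is at least $c/(k+1)$ for both processes. So $\hat g_k$ is at least $c/(k+1)$ times the prior predictive density. The latter is a Student density, which dominates a multiple of $f_*$. This gives (2).

For the support condition, let $g_P$ denote the normal mixture directed by $P$. Given $f\in\mathcal F_\beta$, let $P_v$ draw the mean from $f$ and fix the variance at $v\le1$. Then $g_{P_v}\ge f_*/3$, and $g_{P_v}\to f$ pointwise as $v\to0$. Fatou's lemma gives $\mathrm{KL}(f,g_{P_v})\to0$.

Now fix $v$. If $P\to P_v$ weakly, then $\liminf g_P\ge g_{P_v}$ pointwise, and eventually $g_P(x)\ge ce^{-Cx^2}$. Hence $\limsup\mathrm{KL}(f,g_P)\le\mathrm{KL}(f,g_{P_v})$. Both processes have full weak support, so $f$ is in the Kullback–Leibler support.

*Example 2.* For (A2), choose $\tau^{-p}=C(s+\log n)$ with $C$ large. By (3) and Markov's inequality, with probability at least $1-e^{-s}$ the components with $\lambda_{\min}(V)<\tau^2$ have total weight at most $n^{-3}$.

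By Fourier inversion, the remaining mixture $g$ satisfies $|\partial^{\mathbf k}g|\le\tau^{-p-|\mathbf k|}\,\mathbf k!$ for every multi-index $\mathbf k$. Divide $I$ into $O(\tau^{-p})$ cubes of side at most $\tau/2$. On each, a Taylor polynomial of degree $C\log n$ approximates $g$ within $n^{-3}$. In the variable $x/\tau$, its coefficients are bounded by $\tau^{-p}\le Cn$.

Round the coefficients to multiples of $n^{-4}$. This gives a cover by sets of $L^1(I)$-diameter $O(n^{-3})$, whose number has logarithm at most
$$
C\tau^{-p}(\log n)^{p+1}\le Cs(\log n)^{p+2}.
$$
Since $H^2$ is bounded by the $L^1(I)$ distance, (A2) holds with $\kappa=p+3$. In each of the listed models the mean measure has an inverse gamma variance marginal, so (3) holds.

For (A1), let $U$ be the set of means and variances within $1/n$ of $(0,1)$. It has base measure at least $cn^{-2}$. If $\tilde p_\ell(U)\ge1-1/n$, convexity gives $\mathrm{KL}(f_*,g_\ell)\le C/n$.

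In the stick-breaking representation of a Dirichlet or normalised stable process, the first weight has a beta law and is independent of the first atom. With probability at least $n^{-C}$, that weight exceeds $1-1/n$ and the atom lies in $U$. For nested and latent nested processes, impose this event on each of the at most three independent normalised measures.

For the common atoms model, impose it on the first common atom and on the first weight in each group. For the hidden hierarchical process, impose it conditionally on the random base measure and apply Jensen's inequality. Random hyperparameters can be restricted to a compact set of positive prior probability. In every case (A1) holds with $\kappa=4$.
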